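\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\G}{\mathbf G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ch}{\mathrm{Child}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\notindep}{\not\!\perp\!\!\!\perp}

\title{A short geometric proof of the blessing of dependence\\
for discrete models with multiple binary latent variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the BLESS model, arbitrarily dependent binary latent variables are measured
by categorical observed variables, each of which has one latent parent. Gu (2022)
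proved that when every latent variable has two children, the measurement graph
is identifiable, and the conditional distributions of the children of a latent
variable are identifiable exactly when that variable depends on the other latent
variables. We give a short, self-contained proof. Given the remaining variables,
the joint distribution of two siblings moves along a line, and this line contains
only two product distributions. That one fact identifies both the graph and the
parameters, with no rank computation or tensor decomposition. The identity behind
it also gives the non-identifiability under independence. The proof extends to
latent variables with more children and to latent patterns of probability zero.
\end{abstract}

\section{Introduction}

Diagnostic tests in education and medicine often measure several binary traits,
such as skills or diseases, through a few noisy items each. The fitted error rates
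of the items can be interpreted only if the distribution of the responses
determines them. The standard tool for proving such identifiability is the theorem
of Kruskal (1977) on three-way arrays, as developed by Allman, Matias and Rhodes
(2009). It applies most directly when each trait has three items.

With two items per trait the answer depends on the latent distribution. Gu (2022)
studied this case in the \emph{Binary Latent cliquE Star foreSt} (BLESS) model and
found a \emph{blessing of dependence}: the parameters of the two items of a trait
are identifiable if and only if the trait is not independent of the other traits.
The assignment of items to traits is identifiable in either case. The proof
transforms Khatri--Rao products of probability tables, with separate constructions
for the graph, the item parameters and the latent distribution.

We prove the whole theorem from one picture. Two items with a common parent have
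a joint table that is a mixture of two product tables. Conditioning on other items
changes only the mixing weight, so all the conditional tables lie on one line, and
the line contains no third product table. Two items with different parents would
force four product tables onto the line, and this identifies the graph. Dependence
supplies two distinct points of the line, which determine the line and hence its
two product tables. Under independence we see only one point, and the line can be
rotated about it.

The geometry of such lines is classical (Fienberg and Gilbert, 1970; Fienberg et
al., 2009), as is the use of two populations with different prevalences to identify
the error rates of two tests (Hui and Walter, 1980). Our contribution is to show
that the same line also identifies the graph, so that one short argument gives the
full theorem.

Section~\ref{sec-setup} sets up the model. Section~\ref{sec-main} states and proves
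the theorem and compares the proof with earlier work. Section~\ref{sec-ext} gives
two extensions, whose proofs are in the Supplement, and Section~\ref{sec-disc}
concludes.

\section{Model setup and notions of identifiability}\label{sec-setup}

\subsection{The BLESS model}

Write $[m]=\{1,\dots,m\}$. There are $K\ge2$ latent variables
$a=(a_1,\dots,a_K)\in\{0,1\}^K$ and $p$ observed variables
$y=(y_1,\dots,y_p)\in[d]^p$, where $d\ge2$. Each $y_j$ has one parent $a_{\pi(j)}$.
The map $\pi:[p]\to[K]$ encodes the measurement graph $\G$. Two observed variables
with the same parent are \emph{siblings}, and $\ch(a_k)$ is the set of children of
$a_k$. For $t\in\{0,1\}$, the probability vector
$\theta^{(j)}_t=(\theta^{(j)}_{c\mid t})_{c\in[d]}$ is the distribution of $y_j$
given $a_{\pi(j)}=t$. The observed variables are independent given $a$, so that
\begin{equation}\label{eq-model}
\PP(a=\alpha,\;y=c)=\nu_\alpha\prod_{j=1}^p\theta^{(j)}_{c_j\mid\alpha_{\pi(j)}},
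\end{equation}
where $\nu$ is a probability vector on $\{0,1\}^K$. We assume
\begin{align}
\nu_\alpha&>0 &&\text{for all }\alpha\in\{0,1\}^K,\label{eq-nu}\\
\theta^{(j)}_{c\mid1}&>\theta^{(j)}_{c\mid0} &&\text{for all }j\in[p],\ c\in[d-1],\label{eq-order}\\
\theta^{(j)}_{c\mid t}&>0 &&\text{for all }j\in[p],\ c\in[d],\ t\in\{0,1\}.\label{eq-int}
\end{align}
Conditions \eqref{eq-nu} and \eqref{eq-order} are those of Gu (2022). The conditions
$K\ge2$ and \eqref{eq-int} are implicit there, and the theorem is false without
them. A lone latent variable with two children is not generically identifiable, and
two noiseless children are identifiable even under independence. We use
\eqref{eq-int} for only one implication, and Proposition~\ref{prop-zero} gives the
exact answer when it is dropped.

We write $y_T$ and $a_A$ for subvectors, $a_{-k}$ for $a$ without $a_k$, and
$u\otimes v$ for the matrix $uv^\top$. The conditional distribution of $(y_i,y_j)$
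given an event $B$ is the $d\times d$ table $\PP(y_i,y_j\mid B)$. We condition only
on events of positive probability. A \emph{product table} is a table equal to the
outer product of its two margins.

\subsection{Identifiability and generic identifiability}

Fix the true parameters $(\pi,\theta,\nu)$. An \emph{alternative} is a parameter set
$(\bar\pi,\bar\theta,\bar\nu)$ with $K$ latent variables that satisfies
\eqref{eq-order} and gives the same distribution of $y$. Its latent variables may
have any numbers of children, including none.

\begin{definition}[Identifiability]
The graph $\G$ is identifiable if every alternative has $\bar\pi=\pi$ after a
relabeling of its latent variables. The parameters of $\ch(a_k)\mid a_k$ are
identifiable if every alternative has $\bar\theta^{(j)}_t=\theta^{(j)}_t$ for all
$j\in\pi^{-1}(k)$ and $t\in\{0,1\}$.
\end{definition}

\begin{definition}[Generic Identifiability]
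For a given $\pi$, the parameters are generically identifiable if, for Lebesgue
almost every $(\theta,\nu)$, every alternative equals $(\pi,\theta,\nu)$ after a
relabeling of its latent variables.
\end{definition}

Requiring alternatives to satisfy \eqref{eq-nu} and \eqref{eq-int} would change
nothing below. Our uniqueness arguments do not need this, and the alternatives we
construct satisfy every assumption that the true parameters do.

\section{Main result and its proof}\label{sec-main}

\subsection{The blessing of dependence}

\begin{theorem}[Two-children Case; Gu, 2022, Theorem 3.3]\label{thm-main}
Suppose that every latent variable has exactly two children.
\begin{itemize}
\item[(a)] The graph $\G$ is identifiable, and $(\theta,\nu)$ is generically
identifiable.
\item[(b)] For each $k\in[K]$, the following are equivalent:
\begin{itemize}
\item[(S1)] $a_k\notindep a_{-k}$;
\item[(S2)] the parameters of $\ch(a_k)\mid a_k$ are identifiable.
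\end{itemize}
\end{itemize}
\end{theorem}

\subsection{The proof technique: the line of a sibling pair}

The two lemmas in this subsection hold for every parameter set that satisfies
\eqref{eq-order}, so we may apply them to alternatives as well. For $j\in[p]$ and
$s\in\mathbb R$, put
\[
\delta^{(j)}=\theta^{(j)}_1-\theta^{(j)}_0\ne0,\qquad
\theta^{(j)}_s=\theta^{(j)}_0+s\,\delta^{(j)} .
\]
The \emph{line} of two siblings $y_i,y_j$ is $L=\{Q_s:s\in\mathbb R\}$, where
\[
Q_s=(1-s)\,\theta^{(i)}_0\otimes\theta^{(j)}_0+s\,\theta^{(i)}_1\otimes\theta^{(j)}_1 .
\]
The margins of $Q_s$ are $\theta^{(i)}_s$ and $\theta^{(j)}_s$, so distinct values of
$s$ give distinct tables. Expanding both sides verifies the identity
\begin{equation}\label{eq-key}
Q_s=\theta^{(i)}_s\otimes\theta^{(j)}_s+s(1-s)\,\delta^{(i)}\otimes\delta^{(j)} .
\end{equation}

\begin{lemma}[Two Product Tables on a Line]\label{lem-line}
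Let $y_i,y_j$ be siblings with parent $a_k$.
\begin{itemize}
\item[(a)] The only product tables on $L$ are $Q_0$ and $Q_1$.
\item[(b)] If the event $B$ is determined by $a$ and the observed variables other
than $y_i,y_j$, then $\PP(y_i,y_j\mid B)=Q_s$ with $s=\PP(a_k=1\mid B)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq-key}, $Q_s$ is a product table exactly when $s(1-s)=0$. Given $a$ and
the other observed variables, the pair has table $Q_{a_k}$. Averaging over $B$
gives (b).
\end{proof}

The second lemma lets us pass from conditioning on children to conditioning on
their parents.

\begin{lemma}[From Children to Parents]\label{lem-parent}
Let $T\subseteq[p]$ and $\beta\in\{0,1\}^{\pi(T)}$.
\begin{itemize}
\item[(a)] There is a real function $w$, not depending on $\nu$, such that
$\EE[w(y_T)\mid a]=\one\{a_{\pi(T)}=\beta\}$.
\item[(b)] For distinct $i,j\notin T$, the table $\PP(y_i,y_j\mid a_{\pi(T)}=\beta)$
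is an affine combination of the tables $\PP(y_i,y_j\mid y_T=c)$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $k\in\pi(T)$, choose a child $y_m$ of $a_k$ with $m\in T$ and put
\[
z_k=\frac{\one\{y_m=1\}-\theta^{(m)}_{1\mid0}}{\theta^{(m)}_{1\mid1}-\theta^{(m)}_{1\mid0}},
\qquad\text{so that}\qquad \EE[z_k\mid a]=a_k .
\]
The $z_k$ are independent given $a$, so
$w=\prod_{k:\beta_k=1}z_k\prod_{k:\beta_k=0}(1-z_k)$ satisfies (a). Since $y_T$ and
$(y_i,y_j)$ are also independent given $a$,
\[
\sum_c w(c)\,\PP(y_i,y_j,\;y_T=c)
=\EE\big[\EE[w(y_T)\mid a]\;\PP(y_i,y_j\mid a)\big]
=\PP(y_i,y_j,\;a_{\pi(T)}=\beta).
\]
Dividing by $\PP(a_{\pi(T)}=\beta)=\sum_c w(c)\,\PP(y_T=c)$ gives (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

Take any alternative and any two variables $y_i,y_j$ that are siblings \emph{in the
alternative}. Let $\bar L=\{\bar Q_s\}$ be their line there, and let
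$T=[p]\setminus\{i,j\}$. The tables $\PP(y_i,y_j\mid y_T=c)$ are the same under both
parameter sets, and they lie on $\bar L$ by Lemma~\ref{lem-line}(b). A line contains
all affine combinations of its points. So Lemma~\ref{lem-parent}(b), applied to the
\emph{true} parameters, gives
\begin{equation}\label{eq-star}
\PP(y_i,y_j\mid a_{\pi(T)}=\beta)\in\bar L\qquad\text{for every }\beta .
\end{equation}

\medskip\noindent\textbf{Step 1: the graph.}
Suppose $\pi(i)\ne\pi(j)$. Then every latent variable has a child in $T$, so
\eqref{eq-star} conditions on all of $a$. By \eqref{eq-nu}, $\bar L$ contains the
four distinct product tables $\theta^{(i)}_s\otimes\theta^{(j)}_t$ with
$s,t\in\{0,1\}$. This contradicts Lemma~\ref{lem-line}(a). Hence the partition of
$[p]$ by $\bar\pi$ refines the partition by $\pi$. The first has at most $K$ blocks
and the second has exactly $K$, so they are equal, and $\G$ is identifiable.

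\medskip\noindent\textbf{Step 2: (S1) implies (S2).}
Let $y_i,y_j$ be the children of $a_k$, with true line $L$. By Step 1 they are
siblings in every alternative, so \eqref{eq-star} holds with $a_{\pi(T)}=a_{-k}$. By
Lemma~\ref{lem-line}(b), the tables in \eqref{eq-star} are the points $Q_s\in L$
with $s=\PP(a_k=1\mid a_{-k}=\beta)$. Statement (S1) says that this $s$ is not
constant in $\beta$. So $L$ and $\bar L$ share two points, and $L=\bar L$.
Lemma~\ref{lem-line}(a) now gives $\{Q_0,Q_1\}=\{\bar Q_0,\bar Q_1\}$. In each pair,
the table with index $1$ gives the larger probability to $y_i=1$, by
\eqref{eq-order}. Thus $\bar Q_t=Q_t$ for $t=0,1$, and taking margins gives (S2).

\medskip\noindent\textbf{Step 3: (S2) implies (S1).}
Suppose $a_k\indep a_{-k}$. Let $y_i,y_j$ be the children of $a_k$, and let
$q=\PP(a_k=1)$. The distribution of $y$ is the product of $Q_q$ and the distribution
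of $y_T$, and the second factor does not involve $\theta^{(i)}$ or $\theta^{(j)}$.
For $\lambda>0$ and $t\in\{0,1\}$, put
\[
\bar\theta^{(i)}_t=\theta^{(i)}_q+\lambda\,(t-q)\,\delta^{(i)},\qquad
\bar\theta^{(j)}_t=\theta^{(j)}_q+\lambda^{-1}(t-q)\,\delta^{(j)},
\]
and keep all other parameters. These vectors sum to one, satisfy \eqref{eq-order},
and equal the true vectors at $\lambda=1$. By \eqref{eq-int} they are positive for
$\lambda$ near $1$. The change preserves $\theta^{(i)}_q$, $\theta^{(j)}_q$ and
$\delta^{(i)}\otimes\delta^{(j)}$, so it preserves $Q_q$ by \eqref{eq-key}. Each
$\lambda\ne1$ near $1$ therefore gives an alternative with
$\bar\theta^{(i)}\ne\theta^{(i)}$, and (S2) fails.

\medskip\noindent\textbf{Step 4: generic identifiability.}
Suppose (S1) holds for every $k$. By Steps 1 and 2, every alternative has
$\bar\pi=\pi$ and $\bar\theta=\theta$ after relabeling. Lemma~\ref{lem-parent}(a)
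with $T=[p]$ then gives the same $w$ for both parameter sets, so
$\bar\nu_\beta=\EE\,w(y)=\nu_\beta$ for every $\beta$. If instead (S1) fails for
some $k$, then $\mathrm{Cov}(a_k,a_l)=0$ for $l\ne k$. Each such covariance is a
polynomial in $\nu$ that is not identically zero on the simplex, so it vanishes only
on a set of measure zero. This completes the proof.\qed

\subsection{Connections to earlier work}

Gu and Xu (2021) proved the criterion in part (b) for $K=d=2$, and Gu (2022) gives
the only complete earlier proof of Theorem~\ref{thm-main} that we know. It rests on a
transformation lemma for Khatri--Rao products, extending one of Xu (2017), and on a
lemma comparing true and alternative parameters. The graph is handled by a separate
theorem with its own combinatorial lemma. The products $w$ in
Lemma~\ref{lem-parent} are normalized versions of those used there to isolate latent
patterns, and the linear system solved there is an algebraic counterpart of Step 2.
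Here the single statement \eqref{eq-star} gives both the graph and the parameters,
for all response categories at once.

Later work offers another route. Gu (2025) recovers bipartite graphs with two pure
children per latent variable from the ranks of unfoldings of the probability tensor.
One could combine that result with Kruskal's theorem for the triple $(y_i,y_j,y_T)$,
and then treat the independent case separately. This requires a rank analysis of the
unfoldings, a check of Kruskal's rank condition, and the tensor uniqueness theorem
itself. Steps 1 and 2 need none of these. The graph recovery results of Chen et al.\
(2024) and Lee and Gu (2026) allow more general models, but they assume at least
three children per latent variable.

Several ingredients are known. Step 2 is the principle of Hui and Walter (1980), with
the values of $y_T$ in the role of populations. Lemma~\ref{lem-line}(a) belongs to
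the classical geometry of the independence surface. Kanamori, Hirose and Yamamoto
(2026, Theorem 1) prove a version for many components and use it to recover
components from affine combinations of observed mixtures. The non-uniqueness of a
two-class mixture of two variables, which underlies Step 3, is also well known; see
Hall and Zhou (2003) and Fienberg et al.\ (2009).

\section{Extensions beyond the standing assumptions}\label{sec-ext}

\subsection{More children and latent patterns of probability zero}

Gu (2022) leaves the case in which \eqref{eq-nu} fails for future work. Zero patterns
that arise from a hierarchy among the latent variables were studied by Gu and Xu
(2019). Our proof allows any pattern of zeros for which no latent variable is
constant.

\begin{proposition}[General Latent Support]\label{prop-support}
Suppose that every latent variable has at least two children. Assume
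\eqref{eq-order} and \eqref{eq-int}, and replace \eqref{eq-nu} by
$0<\PP(a_k=1)<1$ for all $k$.
\begin{itemize}
\item[(a)] The graph $\G$ is identifiable if and only if $\PP(a_k\ne a_l)>0$ for all
$k\ne l$.
\item[(b)] In that case, the parameters of $\ch(a_k)\mid a_k$ are identifiable if and
only if $a_k$ has at least three children or $a_k\notindep a_{-k}$. If this holds for
every $k$, then every alternative equals $(\pi,\theta,\nu)$ after relabeling.
\end{itemize}
\end{proposition}

This includes Theorem 3.2 of Gu (2022) on the graph, and also Proposition 3.4 there
on three or more children, whose original proof uses Kruskal's theorem. It covers the
survey example in the supplement of that paper as well. In that example each of three
latent variables has two children, and only the patterns $000$, $100$, $101$, $110$
and $111$ occur. No two latent variables coincide, and $a_1=0$ forces $a_2=a_3=0$,
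so each depends on the others. The model is therefore identifiable for all positive
weights on these five patterns.

\subsection{Response probabilities equal to zero}

Only Step 3 used \eqref{eq-int}. Part (a) of Theorem~\ref{thm-main} and the
implication from (S1) to (S2) thus hold without it. The converse has exactly one kind
of exception.

\begin{proposition}[The Boundary Case]\label{prop-zero}
In Theorem~\ref{thm-main}, drop \eqref{eq-int} and suppose that $a_k\indep a_{-k}$.
Let $y_i,y_j$ be the children of $a_k$. Then (S2) holds if and only if each of
$\theta^{(i)}_0,\theta^{(i)}_1,\theta^{(j)}_0,\theta^{(j)}_1$ has a zero entry.
\end{proposition}

This is the purity condition of Janzing et al.\ (2011), which is known to suffice for
identifying a two-class mixture of two variables; see Sgouritsa et al.\ (2013,
Section 3).

\section{Discussion}\label{sec-disc}

The blessing of dependence in the BLESS model comes down to the fact that two points
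determine a line. The argument is also constructive. Under (S1), two distinct observed
conditional tables of a sibling pair determine $L$. By \eqref{eq-key}, the covariance
of $\one\{y_i=1\}$ and $\one\{y_j=1\}$ is a quadratic function along $L$, and its two
roots are $Q_0$ and $Q_1$.

The proof of Theorem~\ref{thm-main} uses \eqref{eq-order} only through the category
$c=1$, and Step 3 preserves the sign of every entry of every $\delta^{(j)}$. So the
proof also covers other strict sign conventions and unequal numbers of categories. It
does rely on each observed variable having a single binary parent, and we do not treat
the multi-parent models that Gu (2022) considers as extensions.

\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\section*{Supplement: proofs of the extensions}

The proof of Theorem~\ref{thm-main} does not use anything in this Supplement.

\section{Proof of Proposition~\ref{prop-support}}

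The derivation of \eqref{eq-star} is unchanged, with $\beta$ ranging over the support
of $a_{\pi(T)}$.

\medskip\noindent\textbf{Part (a).}
If $a_k=a_l$ almost surely for some $k\ne l$, exchange the parents of one child of
$a_k$ and one child of $a_l$. This changes the partition of $[p]$ but not the
distribution of $y$.

Conversely, suppose that no two latent variables coincide almost surely. Let $y_i,y_j$
be siblings in an alternative, with $\pi(i)=k\ne l=\pi(j)$. Then $\pi(T)=[K]$. By
\eqref{eq-star} and Lemma~\ref{lem-line}(a), the distinct tables
$\theta^{(i)}_s\otimes\theta^{(j)}_t$, for $(s,t)$ in the support of $(a_k,a_l)$, all
belong to $\{\bar Q_0,\bar Q_1\}$. As $a_k$ is not constant, the support consists of
exactly two points, say $(s_0,t_0)$ giving $\bar Q_0$ and $(s_1,t_1)$ giving
$\bar Q_1$. Condition \eqref{eq-order} for the two parameter sets forces $s_0<s_1$ and
$t_0<t_1$. So $a_k=a_l$ almost surely, a contradiction. The count of blocks in Step 1
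finishes the argument.

\medskip\noindent\textbf{Part (b).}
If $a_k$ has two children, Steps 2 and 3 apply unchanged. If it has more, let $y_i,y_j$
be any two of them. Then $\pi(T)=[K]$ and $a_k$ takes both values, so \eqref{eq-star}
puts $Q_0$ and $Q_1$ on $\bar L$. Hence $L=\bar L$, and we conclude as in Step 2. Once
$\pi$ and $\theta$ are determined, Step 4 determines $\nu$.\qed

\section{Proof of Proposition~\ref{prop-zero}}

Let $q=\PP(a_k=1)$. Suppose first that $\theta^{(j)}_1$ has no zero entry. For every
$\varepsilon$,
\[
Q_q=\big((1-q)\theta^{(i)}_0+\varepsilon\theta^{(i)}_1\big)\otimes\theta^{(j)}_0
+\theta^{(i)}_1\otimes\big(q\theta^{(j)}_1-\varepsilon\theta^{(j)}_0\big).
\]
For small $\varepsilon>0$, both vectors in parentheses are nonnegative. Normalize them
to obtain $\bar\theta^{(i)}_0\ne\theta^{(i)}_0$ and $\bar\theta^{(j)}_1$. Give $a_k$ the
success probability $q-\varepsilon$, still independently of $a_{-k}$, and keep
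everything else. The distribution of $y$ is unchanged, \eqref{eq-nu} holds, and
\eqref{eq-order} holds by continuity. So (S2) fails. If one of the other three vectors
has no zero entry, exchange $i$ with $j$, or the two latent states, or both, in this
construction.

Now suppose that all four vectors have a zero entry, and take any alternative. By
Step 1, $y_i$ and $y_j$ are siblings in it, so $Q_q=\bar Q_{\bar q}$ for some
$\bar q\in[0,1]$. By \eqref{eq-key}, the margins agree and
\[
\bar q(1-\bar q)\,\bar\delta^{(i)}\otimes\bar\delta^{(j)}
=q(1-q)\,\delta^{(i)}\otimes\delta^{(j)}\ne0 .
\]
Hence $0<\bar q<1$ and $\bar\delta^{(m)}=\lambda_m\delta^{(m)}$ for $m=i,j$. Here
$\lambda_m>0$ by \eqref{eq-order}, and $\bar q(1-\bar q)\lambda_i\lambda_j=q(1-q)$.
Since the margins agree,
\[
\bar\theta^{(m)}_0=\theta^{(m)}_0+(q-\bar q\lambda_m)\,\delta^{(m)},\qquad
\bar\theta^{(m)}_1=\theta^{(m)}_1-\big(1-q-(1-\bar q)\lambda_m\big)\,\delta^{(m)} .
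\]
By \eqref{eq-order}, no entry of $\delta^{(m)}$ is zero. So $\delta^{(m)}$ is positive
where $\theta^{(m)}_0$ vanishes and negative where $\theta^{(m)}_1$ vanishes.
Nonnegativity of $\bar\theta$ at those entries gives
\[
\bar q\lambda_m\le q,\qquad (1-\bar q)\lambda_m\le1-q\qquad(m=i,j).
\]
Multiply the first inequality for one child by the second for the other. The result is
an equality, so all four inequalities are equalities. Thus
$\bar\theta^{(m)}_t=\theta^{(m)}_t$ for $m=i,j$ and $t=0,1$.\qed

\end{document}
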